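\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\HWV}{\mathrm{HWV}}
\newcommand{\WV}{\mathrm{WV}}
\newcommand{\la}{\pmb{\lambda}}
\newcommand{\bmu}{\pmb{\mu}}
\newcommand{\eps}{\varepsilon}

\title[Relations for highest weight vectors of tensors]
{A short proof of the relations for highest weight vectors of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Amanov and Yeliussizov that
describes all algebraic relations among the classical highest weight polynomials and
forms of tensors. The relations hold because their terms cancel in pairs. There are no
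others because the matrix of signs defining these vectors stretches all highest weight
vectors of the conjugate weight equally, which we read off from the Gauss decomposition.
The two duality theorems behind the original proof follow as corollaries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let the group $G=\mathrm{GL}(n,\mathbb{C})^{\times d}$ act factor by factor on
$V=(\mathbb{C}^n)^{\otimes d}$. A $d$-tuple $\la$ of partitions of $m$, each with at most
$n$ parts, singles out the two spaces of highest weight vectors
\begin{equation}\label{eq:spaces}
\HWV_{\la}\bigvee^m V,\qquad \HWV_{\la}\bigwedge^m V
\end{equation}
in the symmetric and exterior powers of $V$. The dimension of each is a generalized
Kronecker coefficient.

Explicit highest weight polynomials serve as obstructions in geometric complexity theory
\cite{BI} and as potential functions for tensor scaling \cite{BFG}. Amanov and
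Yeliussizov \cite{AY} treated such polynomials $\Delta$ together with their exterior
counterparts $\nabla$, and determined all relations among them. Their proof has four
stages. Schur--Weyl duality and Young symmetrizers show that these vectors span
\eqref{eq:spaces}. A study of signs on double cosets of Young subgroups gives a duality
of coefficients. This yields an isomorphism of highest weight spaces, and the relations
are deduced from the duality and the isomorphism.

The present paper contains the following.

{\bf 1. Algebraic relations.} We prove the theorem on relations directly, for both
families and all $d$ at once. The argument needs none of the first three stages above,
and it uses no irreducible representations and no straightening algorithm.

{\bf 2. Duality.} We then recover the spanning property and both duality theorems by
transposing one matrix. This also gives the inverse of the duality isomorphism.

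\subsection*{The vectors $\Delta$ and $\nabla$}
A \emph{table} is a $d\times m$ array $T$ of positive integers, with rows (words)
$t_1,\ldots,t_d$ and columns $T(1),\ldots,T(m)$. It has \emph{weight}
$\bmu=(\mu^{(1)},\ldots,\mu^{(d)})$ if the letter $i$ occurs $\mu^{(\ell)}_i$ times in
$t_\ell$. Let $A(\bmu)$ be the set of tables of weight $\bmu$, and let $B(\bmu)$ consist
of those with distinct columns. Up to the order of columns, these are the $\mathbb{N}$-
and $(0,1)$-hypermatrices with marginals $\bmu$. A column $(i_1,\ldots,i_d)$ indexes the
basis vector $e_{i_1}\otimes\cdots\otimes e_{i_d}$ of $V$. We write $e_T$, $\bigvee e_T$
and $\bigwedge e_T$ for the tensor, symmetric and exterior products of
$e_{T(1)},\ldots,e_{T(m)}$.

Let $t,s$ be words of length $m$, with $t$ of weight $\mu$. For each $i$, read from left
to right the letters of $s$ at the positions where $t$ has the letter $i$. If for every
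$i$ this subword is a permutation of $1,\ldots,\mu_i$, let $\sgn_t(s)$ be the product of
the signs of these permutations. Otherwise let $\sgn_t(s)=0$. Put
$(-1)^t=(-1)^{\mathrm{inv}(t)}$, where $\mathrm{inv}(t)$ counts the pairs $a<b$ with
$t(a)>t(b)$. Both signs are extended to tables by multiplying over the rows, and we set
\[
\eps(T,S):=(-1)^T\,\sgn_T(S).
\]
Let $\la'$ be the tuple of conjugate partitions. For $T\in A(\la')$ define
\begin{equation}\label{eq:def}
\Delta_T:=\sum_{S\in A(\la)}\eps(T,S)\bigvee e_S,\qquad
\nabla_T:=\sum_{S\in A(\la)}\eps(T,S)\bigwedge e_S .
\end{equation}

\subsection{Algebraic relations}
Let $\partial^{(\ell)}_{ij}(T)$ be the set of tables obtained from $T$ by changing one
letter $j$ in row $\ell$ to $i$. If $T$ has weight $\bmu$, their weight is denoted by
$\alpha^{(\ell)}_{ij}\bmu$: the entry $\mu^{(\ell)}_i$ goes up by one and
$\mu^{(\ell)}_j$ goes down by one. A weight with a negative entry has no tables.

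The following is the main theorem of \cite{AY} (Theorems 1.1 and 7.1 there).

\begin{theorem}[Relations for $\Delta$ and $\nabla$, cf.\ Theorem~\ref{th:relations}]
\label{th:intro1}
For all $1\le\ell\le d$, $i<j$ and $X\in A(\alpha^{(\ell)}_{ij}\la')$ we have
\begin{equation}\label{eq:rel}
\sum_{T\in\partial^{(\ell)}_{ji}(X)}\Delta_T=0,\qquad
\sum_{T\in\partial^{(\ell)}_{ji}(X)}\nabla_T=0 .
\end{equation}
Every algebraic relation among the $\Delta_T$, or among the $\nabla_T$, follows from
these. For $\Delta$ with $d$ odd and for $\nabla$ with $d$ even, the tables $X$ with
distinct columns suffice.
\end{theorem}

As in \cite{AY}, it is understood that we may reorder the columns of a table, and rewrite
a product as a single vector by concatenating tables. Theorem~\ref{th:relations} spells
this out.

\begin{remark}[Normalization]\label{rem:norm}
In \cite{AY} the vectors \eqref{eq:def} are divided by the number $T!$ of column
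permutations fixing $T$ (written $||T||$ there). For $\Delta$ with $d$ odd and $\nabla$
with $d$ even this changes nothing, since tables with repeated columns give zero. In the
other two cases the statement printed in \cite{AY} needs a small correction: in
\eqref{eq:rel} each divided vector must carry the coefficient $T!$, as the next example
shows. We therefore use the undivided vectors. Rescaling the generators turns
Theorem~\ref{th:intro1} into the full list of relations for the divided ones.
\end{remark}

\begin{example}
Let $d=2$, $\la=\la'=((2,1),(2,1))$ and $X=\binom{111}{112}$. Then
$\partial^{(1)}_{21}(X)$ consists of
\[
T_1=\binom{211}{112},\qquad T_2=\binom{121}{112},\qquad T_3=\binom{112}{112}.
\]
With $f=e_{11}(e_{11}e_{22}-e_{12}e_{21})\in\bigvee^3V$ we get
$\Delta_{T_1}=\Delta_{T_2}=-f$ and $\Delta_{T_3}=2f$, in agreement with \eqref{eq:rel}.
Since $T_1!=T_2!=1$ and $T_3!=2$, the divided vectors add up to $-f\ne0$.
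\end{example}

Our proof is a study of the matrix $K=(\eps(T,S))$, and its key step is
Lemma~\ref{lem:norm}. The closest earlier work concerns the case $d=1$. There $K$ is the
\emph{Specht matrix} of Wiltshire-Gordon, Woo and Zajaczkowska \cite[\S1]{WWZ}, who
describe its behavior under permutations and transposition and also apply it to Kronecker
coefficients. Its kernel is given by the classical presentation of a Specht module in
characteristic zero by Garnir relations that exchange one entry, see
\cite[\S7.4, Ch.~8]{Ful} and \cite[\S\S1--2]{MMS}. One could derive
Theorem~\ref{th:intro1} by tensoring $d$ such presentations, but that would leave the
main work inside the cited result. We do not use it; it is reproved as the case $d=1$ of
Theorem~\ref{th:kernel}.

Lemma~\ref{lem:norm} combines two classical ideas. One is Schur's identification of
$S_m$-invariant matrices with linear functionals on polynomials, see \cite[Ch.~2]{Gre}.
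The other is the computation of a highest matrix coefficient by the Gauss decomposition,
see \cite{Zhe}. Both are proved below in the form we need.

\subsection{Duality of highest weight spaces and vectors}
The next statement contains Theorems 1.2 and 1.3 of \cite{AY}. Here $n$ is at least the
length of every partition in $\la$ and $\la'$.

\begin{theorem}[Duality, cf.\ Theorem~\ref{th:duality}]\label{th:intro2}
The vectors \eqref{eq:def} span the spaces \eqref{eq:spaces}.

(i) For odd $d$, the rules $\bigwedge e_T\mapsto\Delta_T$ and
$\bigvee e_T\mapsto\nabla_T$ give isomorphisms
\[
\HWV_{\la'}\bigwedge^m V\to\HWV_{\la}\bigvee^m V,\qquad
\HWV_{\la'}\bigvee^m V\to\HWV_{\la}\bigwedge^m V .
\]

(ii) For even $d$, the rules $\bigvee e_T\mapsto\Delta_T$ and
$\bigwedge e_T\mapsto\nabla_T$ give isomorphisms
\[
\HWV_{\la'}\bigvee^m V\to\HWV_{\la}\bigvee^m V,\qquad
\HWV_{\la'}\bigwedge^m V\to\HWV_{\la}\bigwedge^m V .
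\]
Each map is inverse, up to a scalar, to the one going in the opposite direction. For two
such opposite maps, the coefficient matrices of the divided vectors are transposes of each
other, up to a sign depending only on $\la$.
\end{theorem}

\section{Preliminaries}

We write $[m]=\{1,\ldots,m\}$. The Young diagram of a partition $\mu$ is the set of cells
$D(\mu)=\{(i,k):1\le k\le\mu_i\}$. We give $V^{\otimes m}$ the Hermitian product, linear
in the first argument, for which the basis $\{e_T\}$ is orthonormal.

\subsection{Highest weight vectors}
For a $d$-tuple $\bmu$ of partitions of $m$, let
$W_{\bmu}=\mathrm{span}\{e_T:T\in A(\bmu)\}$. This is the weight space of $V^{\otimes m}$
on which a diagonal element $h\in G$ acts by the scalar
$h^{\bmu}=\prod_{\ell,i}(h^{(\ell)}_{ii})^{\mu^{(\ell)}_i}$. The highest weight space
$H_{\bmu}\subseteq W_{\bmu}$ consists of the vectors fixed by all $d$-tuples of upper
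unitriangular matrices.

\subsection{Raising and lowering operators}
The matrix units in the Lie algebra of $G$ act by
\[
E^{(\ell)}_{ij}e_T=\sum_{S\in\partial^{(\ell)}_{ij}(T)}e_S ,
\]
and $E^{(\ell)}_{ji}$ is adjoint to $E^{(\ell)}_{ij}$. The unitriangular subgroup is
generated by the elements $\exp(zE^{(\ell)}_{ij})$ with $i<j$ and $z\in\mathbb{C}$. So
$v\in W_{\bmu}$ lies in $H_{\bmu}$ if and only if $E^{(\ell)}_{ij}v=0$ for all $\ell$ and
$i<j$. The coordinates of $E^{(\ell)}_{ij}v$ are the numbers
$\langle v,E^{(\ell)}_{ji}e_X\rangle$ with $X\in A(\alpha^{(\ell)}_{ij}\bmu)$. Hence we
have the orthogonal decomposition
\begin{equation}\label{eq:split}
W_{\bmu}=H_{\bmu}\oplus R_{\bmu},\qquad
R_{\bmu}:=\mathrm{span}\{E^{(\ell)}_{ji}e_X:
\ell\in[d],\ i<j,\ X\in A(\alpha^{(\ell)}_{ij}\bmu)\}.
\end{equation}

Enlarging $n$ does not change $W_{\bmu}$, $R_{\bmu}$, $H_{\bmu}$ or the vectors
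\eqref{eq:def}. So whenever $m$ is fixed we may assume that $n\ge m$. Then both $W_{\la}$
and $W_{\la'}$ lie in $V^{\otimes m}$.

\subsection{Symmetrization and alternation}
The group $S_m$ permutes the columns of tables, and its action $\pi e_T=e_{\pi T}$
commutes with $G$ and with all $E^{(\ell)}_{ij}$. For a character $\chi\in\{1,\sgn\}$ of
$S_m$ put
\[
P_\chi:=\sum_{\pi\in S_m}\chi(\pi)\,\pi,\qquad \chi':=\chi\cdot\sgn^d .
\]
The operator $P_\chi/m!$ is an orthogonal projector. We identify $\bigvee^mV$ and
$\bigwedge^mV$ with the images of $P_1$ and $P_{\sgn}$ by $\bigvee e_T=P_1e_T$ and
$\bigwedge e_T=P_{\sgn}e_T$. Their weight spaces are then $P_\chi W_{\bmu}$, and their
highest weight spaces are $P_\chi H_{\bmu}$. To treat all cases together, we write
$\Lambda^{1}_T:=\Delta_T$ and $\Lambda^{\sgn}_T:=\nabla_T$.

\section{Relations for tensor spaces}\label{sec:tensor}

Put $\bmu=\la'$ and define the linear map
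\[
K:W_{\bmu}\to W_{\la},\qquad Ke_T:=\sum_{S\in A(\la)}\eps(T,S)\,e_S .
\]

\begin{theorem}[Kernel of $K$]\label{th:kernel}
We have $\ker K=R_{\bmu}$.
\end{theorem}

The proof takes three lemmas. The first one interprets the sign $\eps$ for a single row.

\begin{lemma}[Cell rule]\label{lem:cell}
Let $t,s$ be words of length $m$, and let the weight of $t$ be a partition $\mu$. Then
$\eps(t,s)\neq0$ if and only if the list of pairs
\[
(t(1),s(1)),\ \ldots,\ (t(m),s(m))
\]
contains every cell of $D(\mu)$ exactly once. In this case $\eps(t,s)$ is the sign of the
permutation that sorts the list lexicographically. In particular,
\begin{equation}\label{eq:equiv}
\eps(\pi t,\pi s)=\sgn(\pi)\,\eps(t,s),\qquad \pi\in S_m .
\end{equation}
\end{lemma}

\begin{proof}
The first claim restates the condition $\sgn_t(s)\ne0$. Positions $a<b$ form an inversion
of the list if either $t(a)>t(b)$, or $t(a)=t(b)$ and $s(a)>s(b)$. Inversions of the first
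kind contribute $(-1)^t$, and those of the second kind contribute $\sgn_t(s)$.
\end{proof}

\begin{lemma}[Cancellation rule]\label{lem:cancel}
We have $K(R_{\bmu})=0$.
\end{lemma}

\begin{proof}
The tables in $\partial^{(\ell)}_{ji}(X)$ differ only in row $\ell$. So, with
$\mu=\mu^{(\ell)}$, it suffices to show that $\sum_{t\in\partial_{ji}(x)}\eps(t,s)=0$ for
$i<j$, every word $x$ of weight $\alpha_{ij}\mu$ and every word $s$.

Suppose that some term is nonzero, say the one where $x(a)=i$ is changed to $j$, and put
$k=s(a)$. By Lemma~\ref{lem:cell}, $(j,k)$ is a cell of $D(\mu)$. Since $i<j$, so is
$(i,k)$. Thus the list of pairs of $(x,s)$ contains $(i,k)$ at position $a$ and at exactly
one other position $b$. A nonzero term must remove this repetition, so only the changes at
$a$ and at $b$ contribute. The two resulting lists differ by the transposition $(a\,b)$,
and their signs cancel.
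\end{proof}

\begin{lemma}[Norm rule]\label{lem:norm}
There is a constant $c$ such that $\|Kv\|^2=c\,\|v\|^2$ for all $v\in H_{\bmu}$.
\end{lemma}

\begin{proof}
For $v=\sum_T v_Te_T\in W_{\bmu}$, regard $f_v(g):=\langle gv,v\rangle$ as a polynomial in
the entries of $g=(g^{(1)},\ldots,g^{(d)})\in G$. We show that $f_v$ determines $\|Kv\|$,
and that $f_v$ is the same for all unit vectors $v\in H_{\bmu}$.

For $T,Q\in A(\bmu)$ with rows $t_\ell,q_\ell$ we have
\[
\langle ge_T,e_Q\rangle=\prod_{\ell=1}^d\prod_{a=1}^m g^{(\ell)}_{q_\ell(a),\,t_\ell(a)},
\qquad
\langle Ke_T,Ke_Q\rangle=\prod_{\ell=1}^d\ \sum_{s\in A(\lambda^{(\ell)})}
\eps(t_\ell,s)\,\eps(q_\ell,s).
\]
For each $\ell$, the monomial on the left determines the pair of words $(t_\ell,q_\ell)$
up to a simultaneous permutation $\pi_\ell$ of positions. Such a permutation does not
change the $\ell$-th sum on the right: substitute $\pi_\ell s$ for $s$ and apply
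\eqref{eq:equiv} to both factors. So $\langle Ke_T,Ke_Q\rangle$ depends only on the
monomial. Distinct monomials are linearly independent, hence there is a linear functional
$\Phi$ on polynomials that sends $\langle ge_T,e_Q\rangle$ to $\langle Ke_T,Ke_Q\rangle$
for all $T,Q\in A(\bmu)$. Multiplying by $v_T\overline{v_Q}$ and summing gives
\[
\Phi(f_v)=\|Kv\|^2 .
\]

Now let $v\in H_{\bmu}$ be a unit vector. If all leading principal minors of all
$g^{(\ell)}$ are nonzero, Gaussian elimination gives $g=w^*hu$. Here $h$ is diagonal, $u$
and $w$ are upper unitriangular, and $w^*$ is the conjugate transpose of $w$. Since
$uv=wv=v$, we get
\[
f_v(g)=\langle huv,wv\rangle=\langle hv,v\rangle=h^{\bmu},
\]
which does not involve $v$. Such $g$ are dense, so the polynomial $f_v$ does not depend on
$v$. Then neither does $c:=\Phi(f_v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
By \eqref{eq:split}, any vector of $W_{\bmu}$ is $v+r$ with $v\in H_{\bmu}$ and
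$r\in R_{\bmu}$. Lemmas~\ref{lem:cancel} and~\ref{lem:norm} give
$\|K(v+r)\|^2=c\,\|v\|^2$. By Lemma~\ref{lem:cell}, listing the cells of each
$D(\mu^{(\ell)})$ in any order produces a nonzero entry of $K$. Hence $c>0$, and
$K(v+r)=0$ if and only if $v=0$.
\end{proof}

\section{Algebraic relations}\label{sec:relations}

By \eqref{eq:equiv} we have $K\pi=\sgn(\pi)^d\,\pi K$ for $\pi\in S_m$. Therefore
\begin{equation}\label{eq:intertwine}
KP_{\chi'}=P_\chi K,\qquad \Lambda^\chi_T=P_\chi Ke_T=K(P_{\chi'}e_T).
\end{equation}
So the \emph{index map} $\Lambda^\chi:P_{\chi'}e_T\mapsto\Lambda^\chi_T$ of \cite{AY} is
well defined, and it is simply the restriction of $K$ to $P_{\chi'}W_{\la'}$. The four
cases are
\[
\begin{array}{lll}
\text{odd } d:\quad & \Delta:\bigwedge e_T\mapsto\Delta_T,\qquad
& \nabla:\bigvee e_T\mapsto\nabla_T;\\[0.4em]
\text{even } d:\quad & \Delta:\bigvee e_T\mapsto\Delta_T,\qquad
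& \nabla:\bigwedge e_T\mapsto\nabla_T .
\end{array}
\]

To handle products, fix $n$. Let $\mathcal{T}$ be the union of the sets $A(\la')$ over all
$m\ge1$ and all $d$-tuples $\la$ of partitions of $m$ with at most $n$ parts. For
$T,Q\in\mathcal{T}$, write $Q$ to the right of $T$. In each row, rename the letters of each
of the two pieces injectively, so that the pieces share no letter and the weight of the
row is a partition. Fix one such renaming and call the result $T*Q$. No letter occurs more
than $n$ times in a row, so $T*Q\in\mathcal{T}$. Put
$\theta(T,Q):=(-1)^T(-1)^Q(-1)^{T*Q}$.

\begin{theorem}[Complete list of relations]\label{th:relations}
Let $\chi\in\{1,\sgn\}$.

(i) The kernel of the index map $\Lambda^\chi$ on $P_{\chi'}W_{\la'}$ is spanned by the
vectors
\[
\sum_{T\in\partial^{(\ell)}_{ji}(X)}P_{\chi'}e_T,\qquad
\ell\in[d],\quad i<j,\quad X\in A(\alpha^{(\ell)}_{ij}\la').
\]
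One table $X$ for each hypermatrix suffices. If $\chi'=\sgn$, we may also take
$X\in B(\alpha^{(\ell)}_{ij}\la')$.

(ii) Map the free associative algebra on the symbols $z_T$, $T\in\mathcal{T}$, to
$\bigvee V$ (if $\chi=1$) or to $\bigwedge V$ (if $\chi=\sgn$) by
$z_T\mapsto\Lambda^\chi_T$. The kernel is the two-sided ideal generated by the rewriting
rules
\[
z_{\pi T}-\chi'(\pi)\,z_T,\qquad z_Tz_Q-\theta(T,Q)\,z_{T*Q}
\]
and the sums $\sum_{T\in\partial^{(\ell)}_{ji}(X)}z_T$, for all $\la$ and all $\ell,i,j,X$
as in (i).
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{th:kernel}, the kernel is $R_{\la'}\cap P_{\chi'}W_{\la'}$. Since
$R_{\la'}$ is $S_m$-stable and $P_{\chi'}/m!$ is a projector, this intersection equals
$P_{\chi'}R_{\la'}$. It is therefore spanned by the vectors
$P_{\chi'}E^{(\ell)}_{ji}e_X$, which are the ones displayed. Such a vector equals
$E^{(\ell)}_{ji}P_{\chi'}e_X$. So it changes at most by a sign when the columns of $X$ are
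permuted, and it vanishes if $\chi'=\sgn$ and $X$ has two equal columns.

(ii) The first rule maps to zero by \eqref{eq:intertwine}, and the sums map to zero by
(i). For the second rule, note that the sums in \eqref{eq:def} may be taken over all
$d\times m$ tables $S$ with letters in $[n]$, since the added terms vanish. Moreover,
$\sgn_t(s)$ does not depend on the names of the letters of $t$. Hence
$\sgn_{T*Q}(S_1S_2)=\sgn_T(S_1)\,\sgn_Q(S_2)$, where $S_1S_2$ is the plain concatenation
of tables of the same widths as $T$ and $Q$. Summing over $S_1$ and $S_2$ gives
\[
\Delta_T\vee\Delta_Q=\theta(T,Q)\,\Delta_{T*Q},\qquad
\nabla_T\wedge\nabla_Q=\theta(T,Q)\,\nabla_{T*Q}.
\]

Conversely, take an element of the kernel. Modulo the second rule, it is a constant plus a
linear combination of the $z_T$. Distinct weight spaces are independent. So the constant
is zero, and for each $\la$ the part with $T\in A(\la')$ lies in the kernel. Modulo the
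first rule, the span of these $z_T$ is the weight space $P_{\chi'}W_{\la'}$ of the
symmetric or exterior power, with $z_T$ corresponding to $P_{\chi'}e_T$. By (i), each part
is then a linear combination of the listed sums.
\end{proof}

This completes the proof of Theorem~\ref{th:intro1}.

\section{Duality of highest weight spaces and vectors}\label{sec:duality}

The cells of a Young diagram can be listed row by row or column by column. Let
$\sigma=\pm1$ be the product, over the diagrams $D(\lambda^{(\ell)})$, of the signs of the
permutations relating these two lists. For tables $T,S$ of conjugate weights put
\[
a_\chi(T,S):=\frac{\langle\Lambda^\chi_T,e_S\rangle}{T!\,S!}.
\]
If $P_\chi e_S\neq0$, then $\langle P_\chi e_S,e_S\rangle=S!$. So $a_\chi(T,S)$ is the
coefficient of $\bigvee e_S$ in $\Delta_T/T!$ when $\chi=1$, and the coefficient of
$\bigwedge e_S$ in $\nabla_T/T!$ when $\chi=\sgn$.

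\begin{theorem}[Duality]\label{th:duality}
Let $\chi\in\{1,\sgn\}$, and let $c>0$ be the constant of Lemma~\ref{lem:norm}.

(i) We have $a_\chi(T,S)=\sigma\,a_{\chi'}(S,T)$ for $T\in A(\la')$ and $S\in A(\la)$.

(ii) The vectors $\Lambda^\chi_T$, $T\in A(\la')$, span $P_\chi H_{\la}$.

(iii) The map $\Lambda^\chi:P_{\chi'}H_{\la'}\to P_\chi H_{\la}$ is an isomorphism with
inverse $\sigma c^{-1}\Lambda^{\chi'}$. The rule
$P_{\chi'}e_T\mapsto\Lambda^\chi_T/T!$ also gives an isomorphism of these spaces.
\end{theorem}

\begin{proof}
Let $K':W_{\la}\to W_{\la'}$ be the map $K$ with the roles of $\la$ and $\la'$ exchanged.
Exchanging the two words in Lemma~\ref{lem:cell} transposes the diagram, so
$\eps(S,T)=\sigma\,\eps(T,S)$. In other words, $K^*=\sigma K'$.

(i) By \eqref{eq:intertwine},
\[
\langle\Lambda^\chi_T,e_S\rangle=\langle KP_{\chi'}e_T,e_S\rangle
=\sigma\langle e_T,P_{\chi'}K'e_S\rangle=\sigma\langle e_T,\Lambda^{\chi'}_S\rangle ,
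\]
and these numbers are real.

(ii) Theorem~\ref{th:kernel} for $K'$ and \eqref{eq:split} give
$\mathrm{Im}\,K=(\ker K')^\perp=H_{\la}$. Now apply $P_\chi$.

(iii) As $\ker K=R_{\la'}$ and $\mathrm{Im}\,K=H_{\la}$, the map $K$ sends $H_{\la'}$
bijectively onto $H_{\la}$. By \eqref{eq:intertwine} it sends $P_{\chi'}H_{\la'}$ onto
$P_\chi H_{\la}$. The Hermitian operator $K^*K=\sigma K'K$ preserves
$H_{\la'}=\mathrm{Im}\,K'$, and by Lemma~\ref{lem:norm} it acts there as the scalar $c$.
This gives the inverse.

The second map is the restriction of $KN$, where $Ne_T=e_T/T!$. If $v\in H_{\la'}$ and
$KNv=0$, then $Nv\in R_{\la'}$, so $\langle Nv,v\rangle=0$. Since $N$ is positive definite,
$v=0$. The map is thus injective on $P_{\chi'}H_{\la'}$. By (ii) it takes values in
$P_\chi H_{\la}$, which has the same dimension.
\end{proof}

\end{document}
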